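\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\eps}{\epsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{property}[lemma]{Property}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Local Models of Calabi Yau Algebras}
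\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebras occur as the local model of a Calabi Yau algebra at a semisimple representation. The Calabi Yau property is assumed only for the triangulated derived category of finite dimensional modules. In dimension $2$ the local models are exactly the completed preprojective algebras, in dimension $3$ they are exactly the complete algebras with a superpotential, and in each higher dimension they are all completed path algebras with finitely many relations. These lists come from a single statement: the derived local models are exactly the completed minimal deformed dg preprojective algebras. We also settle the question that Bocklandt left open in dimension $3$. The local model always derives from a superpotential, but the tangent cone need not, and it need not even be finitely presented.
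\end{abstract}

\maketitle

\section{Introduction}

Graded Calabi Yau algebras of low dimension have very special relations. They are preprojective in dimension $2$ and come from a superpotential in dimension $3$ \cite{B1}. To reach algebras without a grading, Bocklandt \cite{B2} attached to every semisimple module $M$ of an algebra $A$ a complete algebra $L_MA$, the local model, and its associated graded $C_MA$, the tangent cone. His main theorem says that the tangent cones of a CY2 algebra are preprojective. For CY3 algebras he proposed that $L_MA$ and $C_MA$ derive from superpotentials, and he obtained this under extra hypotheses.

The later results that we know all start from a Calabi Yau condition on bimodules or on a dg category, and not from the triangulated condition of \cite{B2}. Van den Bergh \cite{VdB} proved that complete bimodule Calabi Yau algebras are resolved by deformed dg preprojective algebras. Bocklandt, Galluzzi and Vaccarino \cite{BGV} showed that bimodule CY2 algebras are locally completed preprojective algebras, and Davison \cite{Da} extended this to dg categories with a left CY2 structure. In any dimension a bimodule Calabi Yau algebra has a cyclic trace on its finite dimensional modules \cite{TV,BD}, and such a trace produces a superpotential \cite{KS,Se,VdB}. A triangulated Calabi Yau structure carries less information on the face of it. Jasso and Muro \cite{JM} gave an example, in characteristic $2$, of one that does not lift to the dg level.

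In this paper we remove the extra hypotheses and then prove the converse. We show first that on the derived category of any abelian category the traces of a triangulated Calabi Yau structure lift uniquely to cyclic homology. It follows that the derived version of every local model is a deformed dg preprojective algebra. Such a dg algebra usually has cohomology in negative degrees, and its degree zero cohomology is usually not Calabi Yau. We show that nevertheless each of them is the derived local model of an ordinary Calabi Yau algebra of the same dimension. This can be compared with the theorem of Kan and Thurston \cite{KT} that every connected space has the homology of an aspherical one.

The outcome is a classification (theorem \ref{main}). The local models of Calabi Yau algebras of dimension $n$ are exactly
\begin{itemize}
\item the completed preprojective algebras, if $n=2$;
\item the complete algebras with a superpotential, if $n=3$;
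\item the completed path algebras with finitely many relations, if $n\ge 4$.
\end{itemize}
When the relations are polynomials, the algebra we construct is finitely presented and also bimodule Calabi Yau. In particular, for each $n\ge4$ every finitely presented algebra is the quotient of a finitely presented CY$n$ algebra by an idempotent. For tangent cones in dimension $3$ the proposed statement turns out to be false.

Section \ref{prelim} collects the definitions and the known results we use. In section \ref{traces} we lift the traces, and in section \ref{normal} we deduce a normal form for the derived local model. Section \ref{construction} contains the construction for the converse and section \ref{classification} the classification. The last section gives two counterexamples about tangent cones.

\section{Preliminaries}\label{prelim}

We work over $\C$. Quivers are finite, $\ell=\C Q_0$ is the span of the vertices, and $\C Q$ and $\C\hat Q$ are the path algebra and its completion. Ideals in complete algebras are closed. Differentials have degree $+1$, and commutators and derivations are graded.

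\subsection{Local Models and Tangent Cones}

We write $\Mod A$ for the category of finite dimensional left $A$-modules. Let $M\in\Mod A$ be semisimple, with distinct simple factors $S_1,\dots,S_k$ and annihilator $\fm$, and suppose that $\Ext^1(M,M)$ is finite dimensional. The \emph{local model} $L_MA$ is the completed path algebra with admissible relations that is Morita equivalent to the $\fm$-adic completion of $A$. The \emph{tangent cone} $C_MA$ is its associated graded for the arrow ideal.

The nilpotent $L_MA$-modules correspond to the $A$-modules with composition factors among the $S_i$, and this category determines $L_MA$ \cite[Lemmas 2.1 and 3.4]{B2}. Hence
\begin{equation}\label{idem}
L_MA\cong L_M(A/AfA)\quad\text{for every idempotent $f$ with $fM=0$.}
\end{equation}

\subsection{Calabi Yau Algebras}

\begin{definition}
An essentially small $\C$-linear abelian category $\cA$ is \emph{Calabi Yau of dimension $n$} (CY$n$) if there are linear isomorphisms
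\[
\nu_{X,Y}:\Hom(X,Y)\to\Hom(Y,X[n])^*,
\]
natural in $X,Y\in D^b\cA$. As in \cite{B2}, an algebra $A$ is CY$n$ if $\Mod A$ is. We call $A$ \emph{bimodule CY$n$} if it is a perfect bimodule and $\RHom_{A^e}(A,A^e)\cong A[-n]$.
\end{definition}

We do not ask that $\nu$ is compatible with the shift, or that $A$ is finitely generated. For $X\in\cA$ put $\Tr_X=\nu_{X,X}(1_X):\Ext^n(X,X)\to\C$.

\begin{property}
If $\cA$ is CY$n$ and $X,Y\in\cA$, then:
\begin{itemize}
\item[C1] $\Ext^j(X,Y)$ is finite dimensional, and it is zero for $j>n$.
\item[C2] The pairing $\Ext^j(X,Y)\times\Ext^{n-j}(Y,X)\to\C:(f,g)\mapsto\Tr_X(gf)$ is perfect.
\item[C3] $\Tr_X(gf)=\Tr_Y(fg)$ for $f\in\Hom(X,Y)$ and $g\in\Ext^n(Y,X)$.
\end{itemize}
\end{property}
Indeed, applying $\nu$ twice shows that each morphism space is isomorphic to its double dual, so it is finite dimensional. The other statements follow from the naturality of $\nu$ and the vanishing of negative extensions.

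\subsection{Deformed DG Preprojective Algebras}

From now on $n\ge2$.

\begin{definition}
Consider the following data.
\begin{itemize}
\item A graded quiver $Q$ whose arrows have degrees in $[2-n,0]$.
\item An element $\omega=\sum_{a\in Q_1}aa^\vee$ of degree $2-n$ that is a sum of commutators. Here $a^\vee$ is a linear combination of arrows opposite to $a$. We require $\omega$ to be \emph{nondegenerate}: the $a^\vee$ form a basis of $\C Q_1$.
\item An $\ell$-linear derivation $\delta$ of $\C Q$ of degree $1$, with $\delta^2=0$ and $\delta\omega=0$.
\end{itemize}
The \emph{deformed dg preprojective algebra} $\Gamma(Q,\omega,\delta)$ of dimension $n$ is obtained by adding a loop $t_i$ of degree $1-n$ at each vertex. With $t=\sum t_i$, its differential is $da=\delta a$, $dt=\omega$.

We call this the \emph{polynomial} version. It is \emph{minimal} if the $\delta a$ contain only paths of length at least $2$. In the \emph{formal} version the path algebras are completed, and $\delta$ is required to be continuous and minimal.
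\end{definition}

\begin{lemma}\label{ham}
\begin{enumerate}
\item[]
\item For every $\ell$-linear derivation $D$ we have $D\omega=\sum_a[Da,a^\vee]$.
\item A homogeneous combination of cycles that is a sum of commutators has the form $D\omega$.
\item $D\omega=0$ if and only if the $Da$ are the cyclic derivatives $\partial_{a^\vee}W$ of a superpotential $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Because $\omega$ is a sum of commutators, $\sum a\otimes a^\vee=-\sum(-1)^{|a||a^\vee|}a^\vee\otimes a$. This gives (1). An element as in (2) is a combination of differences between a cycle and its signed rotation over one arrow. So it can be written as $\sum_a[g_a,a^\vee]$ with $g_a$ parallel to $a$, and we put $Da=g_a$. Finally, by (1), $D\omega=0$ says that $\sum(Da)a^\vee$ is invariant under signed rotation. This happens exactly when it is the sum of all rotations of some $W$; one obtains $W$ by dividing each term by its length.
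\end{proof}

By (3) these are the dg algebras with superpotential of \cite[\S3.6]{Gi} and \cite[\S10]{VdB}.

\begin{theorem}[{Ginzburg \cite[\S3.6]{Gi}; see also \cite[\S10]{VdB}}]\label{ginz}
If $\Gamma(Q,\omega,\delta)$ has cohomology only in degree $0$, then $A=H^0\Gamma$ is bimodule CY$n$. In the formal case this holds for pseudocompact bimodules.
\end{theorem}

We recall the reason. With $V=\C Q_1$ and tensor products over $\ell$, the resolution $\Gamma\to A$ gives a bimodule resolution
\[
0\to A\otimes \ell t\otimes A\to A\otimes V^{2-n}\otimes A\to\dots\to A\otimes V^0\otimes A\to A\otimes A
\]
of $A$. The outer maps are $t\mapsto\sum_{|a|=0}(a\otimes a^\vee\otimes1-1\otimes a^\vee\otimes a)$ and $a\mapsto a\otimes1-1\otimes a$. They are dual to each other if we identify $V$ with its dual by $\omega$. The inner maps send $a$ to the sum of the $u\otimes b\otimes v$ over the terms $ubv$ of $\delta a$ with $|u|=|v|=0$. Rotation invariance of $\sum(\delta a)a^\vee$ says that they are dual to each other too, up to signs that depend only on the degree. So the resolution is self-dual.

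As a consequence, $[n]$ is a Serre functor on the complexes with finite dimensional cohomology in the derived category of \emph{all} (pseudocompact) modules \cite[Lemma 4.1]{K2}. To conclude that $A$ is CY$n$, one still has to compare this category with $D^b\Mod A$.

\subsection{Derived Local Models}

Let $\cB$ be the dg category of bounded complexes over $\cA$. Let $\cD$ be its Drinfeld quotient \cite{Dr}, obtained by freely adding a contracting homotopy for every acyclic complex. Then $H^0\cD=D^b\cA$.

Take $S_1,\dots,S_k\in\cA$ with $\Hom(S_i,S_i)=\C$ and $\Hom(S_i,S_j)=0$ for $i\ne j$. Put $S=\bigoplus S_i$ and suppose that $E=\Ext^\bullet(S,S)$ is finite dimensional. It inherits a minimal strictly unital $A_\infty$-structure from $\cD$. Its \emph{Koszul dual} $\Gamma_S$ is the linear dual of the bar construction of $E^{\ge1}$. This is a completed dg path algebra with $k$ vertices, in which $E^j$ contributes arrows of degree $1-j$. The differential has no constant or linear part, and its quadratic part is dual to the Yoneda product.

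If $\cA=\Mod A$ and the $S_i$ are the simple factors of $M$, we call $\Gamma_S$ the \emph{derived local model} of $A$ at $M$. We use two standard facts from Koszul duality.
\begin{itemize}
\item[K1] The category of iterated extensions of the $S_i$ is equivalent to that of nilpotent $H^0\Gamma_S$-modules \cite[\S7]{K1}, \cite[\S2]{Se}. So $H^0$ of the derived local model is $L_MA$.
\item[K2] Let $A$ be resolved by a (completed) dg path algebra $\Gamma$ in degrees $\le0$, whose differential has no constant or linear part. Compute the $\Ext$-algebra of a set of vertex simples among all (pseudocompact) $A$-modules. Then its Koszul dual is obtained from $\Gamma$ by deleting the other vertices and completing (bar-cobar duality, see \cite[Appendix A]{VdB}).
\end{itemize}

\section{The connection with cyclic homology}\label{traces}

Let $C(\cD)$ be the Hochschild chain complex of $\cD$, and let $C^\lambda(\cD)$ be its quotient by signed rotation, the Connes complex. We grade both cohomologically. An element of $\Ext^n(X,X)$ defines a class of degree $n$ in each of them.

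\begin{theorem}\label{lift}
If $\cA$ is CY$n$, there is a unique linear map $H^nC^\lambda(\cD)\to\C$ that restricts to $\Tr_X$ on $\Ext^n(X,X)$ for every $X\in\cA$.
\end{theorem}
\begin{proof}
We first recall why the multiplication $\cD\otimes^L_\cB\cD\to\cD$ is a quasi-isomorphism. Filter the cokernel of $\cB(-,Y)\to\cD(-,Y)$ by the number of contracting homotopies in a word. The subquotients are sums of modules $\cB(-,N)$ with $N$ acyclic, tensored with complexes of vector spaces. The functor $-\otimes^L_\cB\cD(X,-)$ kills them, because $\cD(X,N)$ is acyclic. Hence
\[
\cD(X,Y)=\cB(-,Y)\otimes^L_\cB\cD(X,-)\to\cD(-,Y)\otimes^L_\cB\cD(X,-)
\]
is a quasi-isomorphism, and it is a section of the multiplication.

It follows that
\[
C(\cD)\simeq(\cD\otimes^L_\cB\cD)\otimes^L_{\cD^e}\cD\simeq\cB\otimes^L_{\cB^e}\cD\simeq\cA\otimes^L_{\cA^e}\cD .
\]
The last step is Morita invariance: $\cA$, seen as an ordinary linear category, is a full dg subcategory of $\cB$ that generates it under shifts and cones. From right to left, the composite is induced by the inclusion of Hochschild chains.

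Now $\cA$ sits in degree $0$, and by C1 the $\cA$-bimodule $\cD$ has no cohomology above degree $n$. Since the tensor product is right exact, $H^jC(\cD)=0$ for $j>n$ and
\[
H^nC(\cD)=\bigoplus_{X\in\cA}\Ext^n(X,X)\Big/\big(gf-fg\ \big|\ f\in\Hom(X,Y),\ g\in\Ext^n(Y,X)\big).
\]
By C3 the traces define a unique linear form on this space.

In characteristic zero $C^\lambda(\cD)$ is quasi-isomorphic to the total complex of Connes' $(b,B)$-bicomplex \cite[\S2.1]{Lo}. That complex has an exhaustive increasing filtration with first term $C(\cD)$ and further subquotients $C(\cD)[2i]$, $i\ge1$. These subquotients have no cohomology above degree $n-2$. So $H^nC(\cD)\to H^nC^\lambda(\cD)$ is an isomorphism.
\end{proof}

\begin{remark}
The resulting pairings are perfect on $\cA$ by C2, and hence on all of $\cD$. So $\cD$ has a right Calabi Yau structure in the sense of \cite{BD}. The last paragraph of the proof is the counterpart of an argument for bimodule Calabi Yau algebras in \cite[\S5]{TV}.
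\end{remark}

\section{A normal form for the derived local model}\label{normal}

Once the traces are cyclic, we can apply the noncommutative Darboux argument of Kontsevich and Soibelman \cite[\S10]{KS} and Van den Bergh \cite[\S11]{VdB}. We give the version we need in full.

\begin{theorem}\label{necessary}
Let $\cA$ be CY$n$, and let $S_1,\dots,S_k\in\cA$ have only scalar endomorphisms and no nonzero maps between them. Then $\Gamma_S$ is isomorphic to a formal deformed dg preprojective algebra of dimension $n$.
\end{theorem}
\begin{proof}
By C1 and C2, the arrows of $\Gamma_S$ form a quiver $Q$ in degrees $[2-n,0]$, together with one loop $t_i$ of degree $1-n$ at each vertex. We take $t_i$ to correspond to the linear form $\Tr_{S_i}$.

Represent the map of theorem \ref{lift} by a cocycle on $C^\lambda(\cD)$. An $A_\infty$-functor induces a map of Connes complexes, so we can pull the cocycle back along the nonunital $A_\infty$-functor $E^{\ge1}\to\cD$. Up to a shift, the dual of $C^\lambda(E^{\ge1})$ is the complex of formal sums of cycles of positive length in $\Gamma_S$, modulo commutators. We therefore get an element
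\[
\chi=t+(\text{cycles of length at least }2)
\]
of degree $1-n$, such that $d\chi$ is a sum of commutators in each length. We change generators and take the components of $\chi$ at the vertices as the new $t_i$.

The differential of any generator has degree at least $2-n$, so it does not involve the $t_i$. Thus $d$ restricts to a derivation $\delta$ of $\C\hat Q$, and
\[
dt=\omega+\omega_3+\omega_4+\cdots\in\C\hat Q,
\]
where $\omega$ has length $2$, $\omega_r$ has length $r$, and all terms are sums of commutators. The change of generators did not affect $\omega$, because $d$ has no linear part. So $\omega$ is dual to the pairing of C2, and it is nondegenerate.

Suppose that $\omega_3=\dots=\omega_{r-1}=0$. By lemma \ref{ham} we have $\omega_r=D\omega$, where $D$ has degree $0$ and the $Da$ have length $r-1$. The automorphism $a\mapsto a-Da$ sends $dt$ to $\omega$ plus terms of length more than $r$. The composition of these automorphisms for $r=3,4,\dots$ converges. After transporting $d$ along it we have $dt=\omega$, and $d^2=0$ gives $\delta^2=0$ and $\delta\omega=0$.
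\end{proof}

\section{Calabi Yau Algebras with a prescribed local model}\label{construction}

In this section $\Gamma=\Gamma(Q,\omega,\delta)$ has dimension $n$, and it is either polynomial or formal. We put $m=n-2$ and $J=\{1,\dots,m\}$.

The plan is as follows. The single relation $\omega$, slightly enlarged, defines an algebra of global dimension $2$. We adjoin $m$ odd variables, each of which acts on it by $\delta$. This gives an ordinary algebra of dimension $n$. A finite group acts on a free resolution of this algebra, and making the action trivial gives back $\Gamma$.

\subsection{The resolution}

Let $\tilde Q$ be $Q$ with two extra loops at each vertex, $z_i$ of degree $2$ and $z_i^*$ of degree $-n$. Write $z=\sum z_i$ and $z^*=\sum z_i^*$, and put
\[
\tilde\omega=\omega+[z,z^*],\qquad\delta z=\delta z^*=0,\qquad\Pi=\C\tilde Q/\<\tilde\omega\>.
\]
For a suitable order, the relation at vertex $i$ has leading term $z_iz_i^*$. These monomials do not overlap, so $\Pi$ is Koszul of global dimension $2$ \cite{Pr}.

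Next we define a larger quiver with the same vertices. For each $I\subset J$ it has a copy $a_I$ of every $a\in\tilde Q_1$ and a loop $t_I$ at every vertex. If $I\neq\emptyset$ it also has a loop $\theta_I$ at every vertex. As before, $t_I$ and $\theta_I$ stand for the sums over all vertices. We split the degree of each arrow into a \emph{level} and a \emph{weight}:
\[
\begin{array}{c|ccc}
&\text{degree}&\text{level}&\text{weight}\\ \hline
a_I&|a|&-\#I&|a|+\#I\\
t_I&1-n&-1-\#I&\#I-m\\
\theta_I&1&1-\#I&\#I
\end{array}
\]
Let $\Delta$ be the path algebra of this quiver, completed in each level in the formal case. Signs in $\Delta$ are determined by the parity of the degree.

Let $K=\C[x_1,\dots,x_m]/\<x_1^2,\dots,x_m^2\>$, placed in degree $0$. Put $x^I=\prod_{j\in I}x_j$ and $\eps=x_1+\dots+x_m$. In $\Delta\otimes K$ we form
\[
\ba=\sum_Ia_Ix^I,\qquad\bt=\sum_It_Ix^I,\qquad\bth=\sum_{I\ne\emptyset}\theta_Ix^I,
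\]
and we let $\phi$ be the algebra map on the path algebra of $\tilde Q$ with $\phi(a)=\ba$. We define an odd derivation $d$ of $\Delta$ by comparing the coefficients of the $x^I$ in
\begin{equation}\label{diff}
d\bth=-\bth^2,\qquad d\ba=\eps\,\phi(\delta a)-[\bth,\ba],\qquad d\bt=\phi(\tilde\omega)-[\bth,\bt].
\end{equation}
It raises the level by one and preserves the weight.

\begin{lemma}\label{acyclic}
We have $d^2=0$, and the cohomology of $\Delta$ is concentrated in level $0$.
\end{lemma}
\begin{proof}
Clearly $d^2\bth=0$. The derivation $\nabla=d+[\bth,-]$ of $\Delta\otimes K$ satisfies $\nabla^2=d^2$ and $\nabla\phi=\eps\phi\delta$. So $d^2\ba=\eps^2\phi(\delta^2a)=0$ and $d^2\bt=\eps\phi(\delta\tilde\omega)=0$.

Write $d=d_0+d_1$, where $d_1$ comes from the term $\eps\phi(\delta a)$. Let $\Sigma=\ell\oplus\Sigma_1\oplus\Sigma_2$ be the Koszul dual of $\Pi$. Here $\Sigma_1$ is dual to the arrows of $\tilde Q$, $\Sigma_2$ is dual to the $t_i$, and the product is dual to $\tilde\omega$. Then \eqref{diff} shows that $(\Delta,d_0)$ is the dual of the bar construction of the augmentation ideal of $\Sigma\otimes K$. The arrows $\theta_I$, $a_I$ and $t_I$ are dual to $\Sigma_s\otimes x^I$ for $s=0$, $1$ and $2$ respectively, and their level is $1-s-\#I$. Both $\Sigma$ and $K$ are Koszul, hence so is $\Sigma\otimes K$. This says exactly that $d_0$ has no cohomology in negative levels.

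The numbers $s$ and $\kappa=\#I$ extend to gradings on paths. The differential $d_0$ preserves both, and $d_1$ lowers $\kappa$ by one. Take a $d$-cycle of negative level.

In the polynomial case, its component with highest $\kappa$ is a $d_0$-cycle, so it equals $d_0y$ for some $y$ with the same $\kappa$. Subtracting $dy$ lowers the highest $\kappa$. After finitely many steps we reach zero.

In the formal case $\delta$ is minimal, so $d_1$ raises $s$, and hence it raises $2s+\kappa$. This last grading is positive on all arrows. We now remove the component with lowest $2s+\kappa$ at each step, and the process converges.
\end{proof}

Let $B$ be the cohomology in level $0$. We write $a=a_\emptyset$ and $\theta_j=\theta_{\{j\}}$. Reading \eqref{diff} on the arrows of level $-1$ shows that $B$ is (the completion of) the algebra generated by $\Pi$ and $\theta_1,\dots,\theta_m$, where the $\theta_j$ commute with the vertices and
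\begin{equation}\label{relB}
\theta_ja-(-1)^{|a|}a\theta_j=\delta a,\qquad\theta_i\theta_j+\theta_j\theta_i=0\quad(i\ne j).
\end{equation}

\subsection{The group action}

The group $G=\mu_{2n}\times\mathfrak S_m$ acts on $\Delta$. A root of unity $\zeta$ multiplies an arrow of weight $w$ by $\zeta^w$, and the symmetric group permutes the subsets of $J$. The action commutes with $d$. We define
\[
A=B\rtimes G,\qquad f=1-\frac1{\#G}\sum_{g\in G}g .
\]

Let $p\in G$ be the central element $-1\in\mu_{2n}$. On $\Delta\rtimes G$ we put $\tilde d(yg)=p\,d(y)g$. If $y$ has weight $w$ then $py=(-1)^wyp$. Therefore $\tilde d$ satisfies the Leibniz rule with signs determined by the \emph{level}. From now on we regard $\Delta\rtimes G$ as a dg algebra graded by level, with differential $\tilde d$. By lemma \ref{acyclic} it is a resolution of $A$.

\begin{lemma}\label{quotient}
The quotient $(\Delta\rtimes G)/\<f\>$ is isomorphic to $\Gamma$ as a dg algebra.
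\end{lemma}
\begin{proof}
Dividing by $f$ sets all elements of $G$ equal to $1$. So the quotient is the path algebra on the $G$-coinvariants of the arrow space of $\Delta$, with differential induced by $d$.

All arrows have weight in $[-n,n]$, so only those of weight $0$ survive. The $z_I$ have weight at least $2$ and the $z_I^*$ have weight at most $-2$. Thus the survivors are $t_J$ and the $a_I$ with $a\in Q_1$ and $\#I=-|a|$. For each $a$ these $a_I$ form a single $\mathfrak S_m$-orbit. Since $\eps^j=j!\sum_{\#I=j}x^I$, the map $\pi$ given by
\[
\ba\mapsto\eps^{-|a|}a\quad(a\in Q_1),\qquad\bt\mapsto\eps^mt,\qquad\mathbf z,\mathbf z^*,\bth\mapsto0
\]
identifies the quotient with $\Gamma$ as a graded algebra.

For homogeneous $u$ in the path algebra of $Q$ we have $\pi\phi(u)=\eps^{-|u|}u$. Hence $\pi(d\bt)=\eps^m\omega$ and $\pi(d\ba)=\eps^{-|a|}\delta a$; if $|a|=0$ both sides of the last equation vanish. The differentials of $\mathbf z$, $\mathbf z^*$ and $\bth$ map to zero. So $\pi$ commutes with the differentials.
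\end{proof}

Let $\Lambda=\ell\otimes\C G$. Choose a primitive idempotent $e_j$ in each simple factor $\mathrm{Mat}_{n_j}(\C)$ of $\Lambda$, and put $e=\sum e_j$.

\begin{lemma}\label{morita}
The dg algebra $e(\Delta\rtimes G)e$ is a deformed dg preprojective algebra of dimension $n$. It is minimal if $\Gamma$ is.
\end{lemma}
\begin{proof}
The loop $t_J$ is $G$-invariant and has level $1-n$. All other arrows have level in $[2-n,0]$, and $t_J$ occurs in no differential. Let $U$ be the span of these other arrows. By \eqref{diff},
\[
\Omega:=dt_J=\sum_{I\subset J}\ \sum_{a\in\tilde Q_1}a_I\,a^\vee_{J\setminus I}-\sum_{I\ne\emptyset}[\theta_I,t_{J\setminus I}].
\]
This is a $G$-invariant nondegenerate element of $U\otimes_\ell U$. It is a combination of terms
\[
yy'-(-1)^{(c+w)(c'-w)}y'y,
\]
where $y,y'$ have levels $c,c'$ with $c+c'=2-n$ and weights $w,-w$.

Put $\tau=p^nt_J$, so that $\tilde d\tau=p^{n+1}\Omega$. We have $(c+w)(c'-w)\equiv cc'+w(n+1)$ modulo $2$, and therefore
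\[
p^{n+1}\big(yy'-(-1)^{(c+w)(c'-w)}y'y\big)=(p^{n+1}y)\,y'-(-1)^{cc'}y'\,(p^{n+1}y).
\]
So $\tilde d\tau$ is a sum of commutators for the grading by level.

Now $\Delta\rtimes G$ is the tensor algebra over $\Lambda$ of the bimodule $(U\otimes\C G)\oplus\Lambda\tau$, and $\tau$ commutes with $\Lambda$. Hence $e(\Delta\rtimes G)e$ is a path algebra with vertices $e_j$, arrow space $e(U\otimes\C G)e$, and one extra loop $n_je_j\tau$ at each vertex. The differential of the sum of these loops is $\omega'=\sum n_je_j\tilde d\tau$.

The element $\omega'$ is the image of $\tilde d\tau$ under the matrix trace $y\mapsto\sum_{j,r}e^j_{1r}\,y\,e^j_{r1}$, where the $e^j_{rs}$ are matrix units with $e^j_{11}=e_j$. So it is again a sum of commutators. Nondegeneracy says that the tensor defines an isomorphism between the arrow bimodule and its dual. This is preserved by tensoring with $\C G$, by Morita equivalence, and by multiplication with central units of the base ring. So $\omega'$ is nondegenerate. The claim about minimality is clear from \eqref{diff}.
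\end{proof}

\subsection{Finite dimensional modules}

In this subsection $\Ext_R$ is computed among all $R$-modules. Borrowing Serre's term for groups \cite[I.2.6]{Ser}, we call an algebra $R$ \emph{good} if the following holds: for $X,Y\in\Mod R$ and $i\ge1$, every class in $\Ext^i_R(X,Y)$ is killed by some surjection $X'\to X$ in $\Mod R$. For $i=1$ this is automatic. If $R$ is good, the $\Ext^i_R(-,Y)$ form a universal $\delta$-functor on $\Mod R$. Hence $D^b\Mod R$ embeds fully in the derived category of all modules.

\begin{lemma}\label{good}
In the polynomial case $A$ is good.
\end{lemma}
\begin{proof}
\emph{The algebra $\Pi$ is good.} Only $i=2$ needs proof. By the Koszul resolution, $\Ext^2_\Pi(X,Y)$ is naturally a quotient of $\Hom_\ell(X,Y)$ in which all elements $zh-hz$ vanish. The substitution $z\mapsto z+s$, with $s$ central, preserves $\tilde\omega$. It turns $X_r=X\otimes\C[s]/\<s^r\>$ into a $\Pi$-module that surjects onto $X$. On
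\[
\varinjlim_r\Hom_\ell(X_r,Y)\cong\Hom_\ell(X,Y)\otimes\C[s,s^{-1}]/\C[s]
\]
the map $h\mapsto zh-hz$ has the form $T-s$, where $T$ is an endomorphism of the first factor. It is surjective, because $\det(T-s)\ne0$ and the second factor is a divisible $\C[s]$-module. So $\varinjlim\Ext_\Pi^2(X_r,Y)=0$.

\emph{If $R$ is good then so is $R[u]$.} Take $\xi\in\Ext^i_{R[u]}(X,Y)$ and a surjection $X'\to X$ in $\Mod R$ that kills the restriction of $\xi$. Then $\xi$ vanishes on the induced module $X'[u]$. Let $q\in\C[u]$ be a nonzero polynomial that annihilates $X$ and $Y$. The pullback of $\xi$ to $X'[u]/q$ is the boundary of a class $\eta\in\Ext^{i-1}_{R[u]}(X'[u],Y)$ for the sequence
\[
0\to X'[u]\xrightarrow{q}X'[u]\to X'[u]/q\to0 .
\]
Its further pullback to $X'[u]/q^2$ is the boundary of $q\eta=0$.

\emph{If $R$ is good and $R'\supset R$ is free of finite rank as a right $R$-module, then $R'$ is good.} Indeed, if $X'\to X$ kills the restriction of a class, then $R'\otimes_RX'\to X$ kills the class itself.

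It remains to combine these facts. As $\delta\tilde\omega=0$, the derivation $\delta$ descends to $\Pi$. As $\delta^2=0$, its extension by $\delta\theta_i=0$ respects the relations \eqref{relB}. So $B$ is an iterated Ore extension of $\Pi$ by $\theta_1,\dots,\theta_m$. Each $\theta_j^2$ is central in $B$, since it commutes with the $\theta_i$ and $[\theta_j^2,a]=\delta^2a=0$. Therefore $A$ is free of rank $2^m\#G$ over the polynomial ring $\Pi[\theta_1^2,\dots,\theta_m^2]$, which is good.
\end{proof}

\begin{theorem}\label{sufficient}
The algebra $A$ is CY$n$, and $A/AfA\cong H^0\Gamma$. If $\Gamma$ is polynomial, then $A$ is also finitely presented and bimodule CY$n$. If $\Gamma$ is minimal and $M$ is the sum of the vertex simples of $H^0\Gamma$, then the derived local model of $A$ at $M$ is the completion of $\Gamma$.
\end{theorem}
\begin{proof}
By lemmas \ref{acyclic} and \ref{morita}, theorem \ref{ginz} applies to $eAe$, which is Morita equivalent to $A$. In the polynomial case $A$ is finitely presented by \eqref{relB}, and it is CY$n$ by lemma \ref{good}.

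In the formal case the arrows lie in the Jacobson radical, so all finite dimensional modules are nilpotent. Pseudocompact modules are dual to comodules over a coalgebra, and every comodule is the union of its finite dimensional subcomodules. Hence $D^b\Mod A$ embeds fully in the derived category of pseudocompact modules, and $A$ is CY$n$ again.

Taking $H^0$ in lemma \ref{quotient} gives $A/AfA\cong H^0\Gamma$. If $\Gamma$ is minimal, we can apply K2 to the resolution $e(\Delta\rtimes G)e$. Deleting the vertices outside $M$ amounts to dividing by $f$, and by lemma \ref{quotient} this gives $\Gamma$.
\end{proof}

\section{Local Models of Calabi Yau Algebras}\label{classification}

For a superpotential $W$ on an ungraded quiver we write $A_W=\C Q/\<\partial_aW,\ a\in Q_1\>$.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item The derived local models of CY$n$ algebras at semisimple modules are exactly the formal deformed dg preprojective algebras of dimension $n$.
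\item The local models of CY$n$ algebras are exactly
\begin{itemize}
\item the completed preprojective algebras of arbitrary quivers, if $n=2$;
\item the algebras $\C\hat Q/\<\partial_aW,\ a\in Q_1\>$, with $W$ any formal sum of cycles of length at least $3$, if $n=3$;
\item the completed path algebras with finitely many admissible relations, if $n\ge4$.
\end{itemize}
\item Let $R$ be any preprojective algebra if $n=2$, any $A_W$ with $W$ polynomial if $n=3$, and any finitely presented algebra if $n\ge4$. Then $R\cong A/AfA$ for an idempotent $f$ in a finitely presented algebra $A$ that is both CY$n$ and bimodule CY$n$. All local models and tangent cones of $R$ are local models and tangent cones of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines theorems \ref{necessary} and \ref{sufficient}. By K1, theorem \ref{sufficient} and \eqref{idem}, the other two parts follow once we know which algebras have the form $H^0\Gamma$.
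\begin{itemize}
\item If $n=2$, all arrows have degree $0$, so $\delta=0$. The tensor $\omega$ is antisymmetric and nondegenerate. In a symplectic basis $Q$ is a double quiver and $\omega=\sum[a,a^*]$. So the $H^0\Gamma$ are precisely the (completed) preprojective algebras.
\item If $n=3$, then $\omega=\sum_{|a|=0}[a,a^\vee]$, and $\delta$ kills the arrows of degree $0$. By lemma \ref{ham}, the possible $\delta$ are given by $\delta a^\vee=\partial_aW$, for an arbitrary superpotential $W$ in the arrows of degree $0$. The condition $\delta^2=0$ is automatic. So $H^0\Gamma$ is the (completed) algebra of $W$, and minimality means that the cycles in $W$ have length at least $3$.
\item If $n\ge4$, then $H^0\Gamma$ has finitely many relations, one for each arrow of degree $-1$. For the converse we use a Calabi Yau completion \cite{K3}, as Ladkani does in \cite{La}. Start from a quiver with arrows $a$ and finitely many relations $\rho$, each with a fixed head and tail. Add an arrow $r_\rho$ of degree $-1$ parallel to each $\rho$. Then add opposite arrows $a^*$ and $r_\rho^*$ of degrees $2-n$ and $3-n$. Put $\omega=\sum[a,a^*]+\sum[r_\rho,r_\rho^*]$ and
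\[
\delta a=\delta r_\rho^*=0,\qquad\delta r_\rho=\rho,\qquad\delta a^*=-\partial_a\sum_\rho\rho\,r_\rho^*.
\]
Then $\delta^2=0$. Also $\delta\omega=0$, because $\sum_a[a,\partial_a(\rho r_\rho^*)]=[\rho,r_\rho^*]$. The algebra $H^0\Gamma$ is the path algebra modulo the $\rho$, and $\Gamma$ is minimal if the relations are admissible.\qedhere
\end{itemize}
\end{proof}

For $n=2$, passing to the associated graded recovers \cite[Theorem 6.1]{B2}. For $n=3$, part (2) proves the statement about local models proposed in \cite{B2}. It also shows that no condition on the superpotential can be added to that statement.

\begin{remark}
If one admits only finitely presented Calabi Yau algebras, the classification of local models remains exact for $n\ne3$. One gets all completed preprojective algebras for $n=2$, and all local models of finitely presented algebras for $n\ge4$. For $n=3$ every polynomial superpotential occurs. We do not determine which other formal superpotentials come from finitely presented algebras.
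\end{remark}

\section{Examples}

We end with two finitely presented CY3 algebras whose tangent cones do not derive from a superpotential. Both are also bimodule CY3.

\subsection{A deformation of the Heisenberg algebra}

Take two loops $X,Y$ and the superpotential
\[
W=XYXY-X^2Y^2+\tfrac13Y^3,
\]
so that
\[
A=A_W=\C\<X,Y\>/\<[Y,[X,Y]],\ Y^2-[X,[X,Y]]\>.
\]
Without the cubic term of $W$ this is the enveloping algebra of the Heisenberg Lie algebra, which is graded and bimodule CY3. Adding terms of lower degree to the superpotential of such an algebra preserves the bimodule CY3 property \cite{BT}. With $Z=[X,Y]$, we can write $A$ as the Ore extension $R[X;D]$, where $R=\C[Y,Z]$, $DY=Z$ and $DZ=Y^2$.

To see that $A$ is CY3, we check that it is good. For $U,V\in\Mod A$, the annihilator $I\subset R$ of $U\oplus V$ is stable under $D$. Make $U_r=R/I^r\otimes U$ into an $A$-module by letting $R$ act on the first factor and $X$ by $D\otimes1+1\otimes X$. Multiplication gives a surjection $U_r\to U$. For $i\ge1$, $\varinjlim\Ext^i_R(U_r,V)$ is a sum of copies of the local cohomology $H^i_I(V)$, which is zero. The natural exact sequences $\Ext^{i-1}_R\to\Ext^i_A\to\Ext^i_R$ then give $\varinjlim\Ext^i_A(U_r,V)=0$ for $i\ge2$.

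\begin{theorem}
Let $M$ be the one dimensional module on which $X$ and $Y$ act as zero. Then $C_MA$ has two generators and needs at least three relations. So it does not derive from a superpotential.
\end{theorem}
\begin{proof}
The lowest degree parts of the two relations are $Y^2$ and $2YXY-Y^2X-XY^2$. So the ideal of $C_MA$ is spanned by $Y^2$ in degree $2$, and it contains $YXY\notin\<Y^2\>$. If two relations were enough, we would have
\[
C_MA=\C\<X,Y\>/\<Y^2,YXY\>.
\]
This algebra grows exponentially, because the words in $X^3$ and $X^2Y$ are linearly independent in it.

On the other hand, $A$ has the basis $Y^iZ^jX^k$, and it is graded if we give $X,Y,Z$ the degrees $1,2,3$. The ideal $\fm^r$ contains all elements of degree at least $2r$. So $\dim A/\fm^r=O(r^3)$, which is a contradiction.
\end{proof}

\subsection{A tangent cone with infinitely many relations}

\begin{theorem}
There is a finitely presented CY3 algebra $A$ with a one dimensional module $M$ such that $C_MA$ is not finitely presented.
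\end{theorem}
\begin{proof}
Let $R=\C\<X,Y,Z\>/\<ZY,\ YX-X^2Y\>$ and $\fm=\<X,Y,Z\>$. In $R$ we have $ZX^{2j}Y=ZYX^j=0$. Consider the rewriting rules
\[
YX\to X^2Y,\qquad ZX^{2j}Y\to0\quad(j\ge0).
\]
They terminate: the first rule increases the number of $X$'s, but it preserves the sum over all $X$'s of $2^h$, where $h$ counts the $Y$'s to the left of that $X$. The only overlaps are the words $ZX^{2j}YX$, and these reduce to $0$ in both ways. So the irreducible words form a basis of $R$.

Every reducible word is zero or equal to a longer irreducible word. Hence $\fm^r$ is spanned by the irreducible words of length at least $r$, and
\[
\gr R=\C\<X,Y,Z\>/\<YX,\ ZX^{2j}Y\ (j\ge0)\>.
\]
None of these monomials contains another, so $\Tor_2^{\gr R}(\C,\C)$ is infinite dimensional.

Now add two loops $U,V$ and take $W=UZY+V(YX-X^2Y)$. The derivatives with respect to $U$ and $V$ are the relations of $R$, and the other derivatives vanish for $U=V=0$. So $R$ is a retract of $A_W$ as an augmented algebra (compare \cite{La}). Then $\gr R$ is a retract of $\gr A_W$, and $\Tor_2^{\gr A_W}(\C,\C)$ is infinite dimensional as well. Thus $\gr A_W$ is not finitely presented. By theorem \ref{main}(3), it is the tangent cone of a finitely presented CY3 algebra at a one dimensional module.
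\end{proof}

\end{document}
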